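\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sm}{\setminus}
\newcommand{\ce}{\coloneqq}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the Balogh--Chen--Luo bound \\ on $F$-free induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{F,H}(n)$ be the largest $m$ such that every $H$-free graph on $n$ vertices has an $F$-free induced subgraph on $m$ vertices. Balogh, Chen, and Luo bounded $f_{F,K_3}(n)$ and $f_{F,K_4}(n)$ in terms of the Tur\'an number of $F$, by means of a container lemma for $F$-free sets. We give a short proof of their bounds, and of their general theorem on locally dense graphs, that only compares two elementary estimates for the independence polynomial. Starting from the same two constructions as they do, we show that if $\ex(b,F)=O(b^{1+\alpha})$ with $\alpha\in[0,1/2)$, then
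\[
f_{F,K_3}(n)=O\left(n^{\frac{1}{2-\alpha}}(\log n)^{\frac{2}{2-\alpha}}\right)
\quad\text{and}\quad
f_{F,K_4}(n)=O\left(n^{\frac{1}{3-2\alpha}}(\log n)^{\frac{4}{3-2\alpha}}\right).
\]
We also show that these bounds can be obtained by blowing up a Ramsey graph. Together with a recent theorem of Brada\v{c}, this makes their conditional bound on $f_{F,K_t}(n)$ unconditional.
\end{abstract}

\section{Introduction}

Let $F$ be a graph with at least one edge. Call a set $S$ of vertices of a graph $G$ \emph{$F$-independent} if $G[S]$ contains no copy of $F$, induced or not, and let $\alpha_F(G)$ be the size of a largest such set. The function $f_{F,H}(n)$ is the minimum of $\alpha_F(G)$ taken over the $H$-free graphs $G$ with $n$ vertices.

When $F$ and $H$ are cliques, this function goes back to Erd\H{o}s and Rogers~\cite{ER}, and for $F=K_2$ and $H=K_t$ it is the inverse of the Ramsey number $R(t,a)$. Its systematic study for other graphs $F$ was begun by Balogh, Chen, and Luo~\cite{BCL} and by Mubayi and Verstra\"ete~\cite{MuV2}. Write $\ex(b,F)$ for the largest number of edges of an $F$-free graph on $b$ vertices. The main theorem of~\cite{BCL} (Theorem~1 there) states that if $\ex(b,F)=O(b^{1+\alpha})$ with $\alpha\in[0,1/2)$, then
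\begin{equation}\label{equ::BCL}
f_{F,K_3}(n)=O\left(n^{\frac{1}{2-\alpha}}(\log n)^{\frac{3}{2-\alpha}}\right)
\quad\text{and}\quad
f_{F,K_4}(n)=O\left(n^{\frac{1}{3-2\alpha}}(\log n)^{\frac{6}{3-2\alpha}}\right).
\end{equation}
The proof builds containers for the $F$-independent sets of a locally dense graph, counts these sets, and destroys them by random sampling and deletion. Nenadov~\cite{Nen} gave a shorter proof of the second bound and lowered the $6$ to $4$. He proves a fingerprint--container lemma for sets of bounded maximum degree, iterates it over dyadic scales, and finishes with a union bound and Chernoff's inequality. The first bound has since been superseded: after earlier work in~\cite{MuV2}, Morris, Sahasrabudhe, and Verstra\"ete~\cite{MSV} showed by a considerably longer argument that $f_{F,K_3}(n)=O(\sqrt{n\log n})$ for all triangle-free $F$.

The purpose of this note is to give a simpler proof of~\eqref{equ::BCL}. It yields the following slightly stronger form, in which the second bound is Nenadov's.

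\begin{theorem}\label{thm::main}
If $\alpha\in[0,1/2)$ and $F$ is a graph with $\ex(b,F)=O(b^{1+\alpha})$, then
\[
f_{F,K_3}(n)=O\left(n^{\frac{1}{2-\alpha}}(\log n)^{\frac{2}{2-\alpha}}\right)
\qquad\text{and}\qquad
f_{F,K_4}(n)=O\left(n^{\frac{1}{3-2\alpha}}(\log n)^{\frac{4}{3-2\alpha}}\right).
\]
\end{theorem}
\noindent
We construct no containers and never count $F$-independent sets. Instead, we look only at ordinary independent sets, through the independence polynomial. A one-step induction shows that this polynomial is small for a locally dense graph, and by averaging it stays small, at a larger argument, for a suitable subset $U$. On the other hand, a single large sparse subset of $U$ would make it large.

The same argument proves the general theorem from which Balogh, Chen, and Luo deduce~\eqref{equ::BCL}. We call a graph $G$ \emph{$(d,r)$-dense} if each set $A$ of more than $r$ vertices spans at least $d|A|^2$ edges.

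\begin{theorem}\label{thm::general}
Fix $\alpha\in[0,1)$, $\theta\in(0,1)$, and $\beta,\gamma,\delta>0$ with $\beta<\theta(1-\alpha)$, and a graph $F$ with $\ex(b,F)=O(b^{1+\alpha})$. There are constants $c,C,N>0$ with the following property. Let $G$ be a $(\delta n^{-\beta},\gamma n^{\theta})$-dense graph on $n>N$ vertices, and let $s$ be an integer with
\begin{equation}\label{equ::range}
C\left(n^{\beta}(\log n)^2\right)^{\frac{1}{1-\alpha}}\le s\le n^{\theta}.
\end{equation}
Then $G$ has an induced subgraph $G'$ with at least $m\ce csn^{1-\theta}$ vertices and $\alpha_F(G')<s$. Moreover, if $s=\Theta\big((n^{\beta}(\log n)^{\kappa})^{\frac{1}{1-\alpha}}\big)$ for a constant $\kappa\ge2$, then
\begin{equation}\label{equ::sm}
s=\Theta\left(m^{\frac{\beta}{\sigma}}(\log m)^{\frac{\kappa(1-\theta)}{\sigma}}\right),
\qquad\text{where }\sigma\ce(1-\alpha)(1-\theta)+\beta.
\end{equation}
\end{theorem}
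\noindent
Theorem~3 of~\cite{BCL} is the case $s=\big\lceil (n^{\beta}(\log n)^3)^{\frac{1}{1-\alpha}}\big\rceil$, which satisfies~\eqref{equ::range} for large $n$. To obtain Theorem~\ref{thm::main}, we apply Theorem~\ref{thm::general} to the two graphs used in~\cite{BCL}, which are due to Alon~\cite{Alon} and to Mattheus and Verstra\"ete~\cite{MaV}. Nothing is assumed about them beyond their order, their clique-freeness, and their edge distribution.

If one is willing to quote lower bounds on Ramsey numbers, there is an even quicker route to Theorem~\ref{thm::main}, independent of the first: blow up a Ramsey graph.

\begin{theorem}\label{thm::blowup}
Fix an integer $t\ge3$ and a real number $\kappa\ge0$ such that $R(t,a)=\Omega(a^{t-1}/(\log a)^{\kappa})$. If $\alpha\in[0,1)$ and $F$ is a graph with $\ex(b,F)=O(b^{1+\alpha})$, then
\[
f_{F,K_t}(n)=O\left(\big(n(\log n)^{\kappa}\big)^{\frac{1}{(1-\alpha)(t-2)+1}}\right).
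\]
\end{theorem}
\noindent
The hypothesis holds for $(t,\kappa)=(3,1)$ by Kim~\cite{Kim} and for $(t,\kappa)=(4,4)$ by~\cite{MaV}, and these two cases imply Theorem~\ref{thm::main}. Brada\v{c}~\cite[Theorem~1.1]{Bra} recently proved it for every $t\ge3$ with $\kappa=2t-4$, which gives the following.

\begin{corollary}\label{cor::Kt}
If $t\ge3$, $\alpha\in[0,1)$, and $F$ is a graph with $\ex(b,F)=O(b^{1+\alpha})$, then
\[
f_{F,K_t}(n)=O\left(n^{\frac{1}{(1-\alpha)(t-2)+1}}(\log n)^{\frac{2(t-2)}{(1-\alpha)(t-2)+1}}\right).
\]
\end{corollary}
\noindent
Theorem~4 of~\cite{BCL} gives this bound with $3(t-2)$ in place of $2(t-2)$, for $\alpha<(t-2)/(t-1)$, under the assumption that optimally pseudorandom $K_t$-free graphs exist. The separate results of~\cite{BCL} on complete multipartite $F$ and on $\ex(G(n,p),C_4)$ are not considered here.

\begin{remark}
The ingredients have the following origins. Passing to a random subset of a pseudorandom graph is the approach of Mubayi and Verstra\"ete~\cite{MuV1}, building on Alon and R\"odl~\cite{AR}. The statement of Lemma~\ref{lem::sampling} below is essentially Nenadov's~\cite[Lemma~3.2]{Nen}, which has $\log(n/r)\log n$ where we have $(\log n)^2$; our contribution is the proof. Claim~\ref{cla::upper} is a weighted form of the Kleitman--Winston bound~\cite{KW} on independent sets in locally dense graphs (see~\cite{KLRS,Sam}), with an induction in place of the usual algorithm. Claim~\ref{cla::lower} is the standard deletion argument; random subsets are used to produce many independent sets in~\cite{CDM}, and sharp lower bounds on the independence polynomial are given in~\cite{SSSZ}. Finally, the splitting of a set in Section~\ref{sec::blowup} is a special case of an argument of Gishboliner, Janzer, and Sudakov~\cite[Section~3.1]{GJS} for lexicographic products, and we combine it with the observation from~\cite{BCL,MuV2} that a small independence number forces $\alpha_F$ to be small.
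\end{remark}

Section~\ref{sec::polynomial} contains the complete proofs of Theorems~\ref{thm::general} and~\ref{thm::main}, and Section~\ref{sec::blowup} that of Theorem~\ref{thm::blowup}.

\textbf{Notation.} For a set $A$ of vertices of $G$, we write $e(A)$ for the number of edges of $G[A]$, and $N_A(v)$ for the set of vertices of $A$ adjacent to $v$. The empty set counts as independent. Logarithms are natural unless a base is shown. Implicit constants may depend on $F$ and on the other fixed parameters.

\section{The Independence Polynomial}\label{sec::polynomial}

Theorems~\ref{thm::main} and~\ref{thm::general} rest on the following lemma.

\begin{lemma}[Sampling Lemma]\label{lem::sampling}
Let $G$ be a $(d,r)$-dense graph on $n\ge3$ vertices, where $0<d\le1/2$ and $r>0$. For every real $D\ge1$ and every positive integer $m\le n$, there is a set $U$ of $m$ vertices such that every $S\subseteq U$ with $e(S)\le D|S|$ satisfies
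\[
|S|\le\frac{4mr}{n}+\frac{4D(\log n)^2}{d}.
\]
\end{lemma}

\begin{proof}
Let $V\ce V(G)$ and $\ell\ce(\log n)/(2d)\ge1$. For $A\subseteq V$ and $x\in[0,1]$, put
\[
Z_A(x)\ce\sum_{\substack{I\subseteq A\\ I\text{ independent}}}x^{|I|}.
\]

\begin{claim}\label{cla::upper}
$Z_A(x)\le e^{xr}(|A|+1)^{\ell}$.
\end{claim}
\begin{proof}
We use induction on $a\ce|A|$. If $a\le r$, then $Z_A(x)\le(1+x)^a\le e^{xr}$. Otherwise $e(A)\ge da^2$, so some $v\in A$ has at least $2da$ neighbors in $A$. The set $B\ce A\sm(\{v\}\cup N_A(v))$ then satisfies $|B|+1\le(1-2d)a$. Splitting the independent sets according to whether they contain $v$, and using $(1-2d)^{\ell}\le 1/n\le 1/a$, we get
\[
Z_A(x)=Z_{A\sm\{v\}}(x)+xZ_B(x)\le e^{xr}a^{\ell}\left(1+\frac1a\right)\le e^{xr}(a+1)^{\ell}.\qedhere
\]
\end{proof}

\begin{claim}\label{cla::lower}
$\log_2Z_A(x)\ge x|A|-x^2e(A)$.
\end{claim}
\begin{proof}
Let $W$ contain each vertex of $A$ independently with probability $x$, so that $Z_A(x)$ is the expected number of independent subsets of $W$. Removing one end of each edge of $G[W]$ leaves an independent set of size at least $|W|-e(W)$, and all its subsets are independent too. By convexity,
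\[
Z_A(x)\ge\E\left[2^{|W|-e(W)}\right]\ge2^{\E[|W|-e(W)]}=2^{x|A|-x^2e(A)}.\qedhere
\]
\end{proof}

Let $p\ce1/(2D)$. A uniformly random $m$-element set $U\subseteq V$ contains a given set $I$ with probability at most $(m/n)^{|I|}$, so $\E[Z_U(p)]\le Z_V(pm/n)$. Fix $U$ with $Z_U(p)\le Z_V(pm/n)$. If $S\subseteq U$ and $e(S)\le D|S|$, then $Z_S(p)\le Z_U(p)$, and the two claims give
\[
\frac{p|S|}{2}\le p|S|-p^2e(S)\le\log_2Z_S(p)\le\log_2Z_V\left(\frac{pm}{n}\right)\le\frac{2pmr}{n}+\frac{(\log n)^2}{d}.
\]
In the last step we used $\log_2e\le2$ and $\log_2(n+1)\le2\log n$. Multiplying by $2/p=4D$ finishes the proof.
\end{proof}

It remains to substitute parameters.

\begin{proof}[Proof of Theorem~\ref{thm::general}]
Choose $K\ge1$ with $\ex(b,F)\le Kb^{1+\alpha}$ for all $b\ge1$. Let
\[
c\ce\min\{1,1/(20\gamma)\}\qquad\text{and}\qquad C\ce(8K/\delta)^{\frac{1}{1-\alpha}}.
\]
For large $n$ we have $\delta n^{-\beta}\le1/2$ and $1\le m\le n$. Lemma~\ref{lem::sampling} with $D\ce Ks^{\alpha}$ provides a set $U$ of $\lceil m\rceil\le2m$ vertices. An $F$-independent set $S\subseteq U$ of size $s$ would have $e(S)\le Ds$, so the lemma and~\eqref{equ::range} would give
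\[
s\le8c\gamma s+\frac{4K}{\delta}s^{\alpha}n^{\beta}(\log n)^2\le\frac{2s}{5}+\frac{s}{2},
\]
which is false. Hence $G'\ce G[U]$ has $\alpha_F(G')<s$.

For the last assertion, we have $m=\Theta\big((n^{\sigma}(\log n)^{\kappa})^{\frac{1}{1-\alpha}}\big)$ and $\log m=\Theta(\log n)$. So the right-hand side of~\eqref{equ::sm} has order $n^{\frac{\beta}{1-\alpha}}$ times $\log n$ to the power $\frac{\kappa\beta}{\sigma(1-\alpha)}+\frac{\kappa(1-\theta)}{\sigma}=\frac{\kappa}{1-\alpha}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
Let $q=2^k$, where $k\ge40$ is not divisible by $3$. We quote two constructions.

\begin{theorem}[Alon {\cite[Theorem~2.1]{Alon}}]\label{thm::Alon}
There is a triangle-free graph on $q^3$ vertices that is regular of degree $q(q-2)/4$ and has no eigenvalue below $-9q-3\sqrt q-1/4$.
\end{theorem}

\begin{theorem}[Mattheus and Verstra\"ete {\cite[Theorem~3]{MaV}}]\label{thm::MV}
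There is a $K_4$-free graph on $q^2(q^2-q+1)$ vertices that is $(1/(256q),\,2^{24}q^2)$-dense.
\end{theorem}

\noindent
In a $\Delta$-regular graph on $M$ vertices with no eigenvalue below $-\lambda$, where $\lambda\ge0$, every set $A$ satisfies $2e(A)\ge\Delta|A|^2/M-\lambda|A|$; this is the lower half of the Expander Mixing Lemma (see~\cite[Section~9.2]{AS}). In Alon's graph it gives $2e(A)\ge|A|^2/(8q)-13q|A|$, so that graph is $(1/(32q),\,208q^2)$-dense.

Thus, for $t\in\{3,4\}$, we have a $K_t$-free graph on $\Theta(q^t)$ vertices that is $(\Omega(1/q),O(q^2))$-dense. Apply Theorem~\ref{thm::general} to it with $\beta=1/t$, $\theta=2/t$, $\kappa=2$, and the least $s$ allowed by~\eqref{equ::range}. The condition $\beta<\theta(1-\alpha)$ is exactly $\alpha<1/2$. Writing $\rho\ce t\sigma=(1-\alpha)(t-2)+1$, we obtain for large $q$ a $K_t$-free graph $G'$ with at least $m=\Theta\big((q^{\rho}(\log q)^2)^{\frac{1}{1-\alpha}}\big)$ vertices and
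\[
\alpha_F(G')=O\left(m^{\frac1\rho}(\log m)^{\frac{2(t-2)}{\rho}}\right).
\]
Consecutive values of $q$ differ by a factor of at most $4$, so for each large $n$ we can choose $q$ with $n\le m=O(n)$ and keep any $n$ vertices of $G'$. Since $\rho=2-\alpha$ for $t=3$ and $\rho=3-2\alpha$ for $t=4$, both bounds follow.
\end{proof}

\section{Proof of Theorem~\ref{thm::blowup}}\label{sec::blowup}

Let $k\ce|V(F)|$, and choose $K\ge1$ with $\ex(b,F)\le Kb^{1+\alpha}$ for all $b\ge1$. The graph $F$ is bipartite, since otherwise $\ex(b,F)\ge\lfloor b^2/4\rfloor$. Hence $F\subseteq K_{k,k}$.

\begin{proof}[Proof of Theorem~\ref{thm::blowup}]
Let $a$ be a large integer, and let $G$ be a $K_t$-free graph on $R(t,a)-1$ vertices with no independent set of size $a$. Form $G^*$ by replacing each vertex of $G$ with an independent class of $D\ce\lceil a^{\frac{\alpha}{1-\alpha}}\rceil$ vertices and each edge with a complete bipartite graph. Then $G^*$ is $K_t$-free, and with $\rho\ce(1-\alpha)(t-2)+1$ it has
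\[
D\,(R(t,a)-1)=\Omega\left(a^{\frac{\rho}{1-\alpha}}/(\log a)^{\kappa}\right)
\]
vertices.

Let $S$ be a nonempty $F$-independent set in $G^*$. Let $X$ be the set of vertices of $G$ whose class meets $S$, and let $Y$ be the set of those whose class contains at least $k$ vertices of $S$. An edge inside $Y$ would give a copy of $K_{k,k}$ in $G^*[S]$, so $Y$ is independent and $|Y|<a$. Also, $G[X]$ is isomorphic to a subgraph of $G^*[S]$, so it is $F$-free and has average degree at most $2K|X|^{\alpha}$. By Tur\'an's theorem,
\[
a>\frac{|X|}{2K|X|^{\alpha}+1}\ge\frac{|X|^{1-\alpha}}{3K}.
\]
Therefore
\[
|S|\le D|Y|+k|X|\le Da+k(3Ka)^{\frac{1}{1-\alpha}}=O\left(a^{\frac{1}{1-\alpha}}\right).
\]

Given a large $n$, take $a\ce\big\lceil L\,(n(\log n)^{\kappa})^{\frac{1-\alpha}{\rho}}\big\rceil$, where $L$ is a large constant. As $(1-\alpha)/\rho\le1/2$, we have $\log a\le\log n$, so $G^*$ has at least $n$ vertices. Any $n$ of them induce a $K_t$-free graph whose $F$-independent sets have size $O\big((n(\log n)^{\kappa})^{1/\rho}\big)$.
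\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, Explicit Ramsey graphs and orthonormal labelings, \emph{Electron. J. Combin.} 1 (1994), R12.

\bibitem{AR}
N.~Alon and V.~R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005), 125--141.

\bibitem{AS}
N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{BCL}
J.~Balogh, C.~Chen, and H.~Luo, On the maximum $F$-free induced subgraphs in $K_t$-free graphs, \emph{Random Structures Algorithms} 66 (2025), e21273. Theorem numbers refer to the arXiv version.

\bibitem{Bra}
D.~Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793, 2026.

\bibitem{CDM}
J.~Cooper, K.~Dutta, and D.~Mubayi, Counting independent sets in hypergraphs, \emph{Combin. Probab. Comput.} 23 (2014), 539--550.

\bibitem{ER}
P.~Erd\H{o}s and C.~A.~Rogers, The construction of certain graphs, \emph{Canad. J. Math.} 14 (1962), 702--707.

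\bibitem{GJS}
L.~Gishboliner, O.~Janzer, and B.~Sudakov, Induced subgraphs of $K_r$-free graphs and the Erd\H{o}s--Rogers problem, \emph{Combinatorica} 45 (2025); arXiv:2409.06650.

\bibitem{Kim}
J.~H.~Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995), 173--207.

\bibitem{KW}
D.~J.~Kleitman and K.~J.~Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{KLRS}
Y.~Kohayakawa, S.~J.~Lee, V.~R\"odl, and W.~Samotij, The number of Sidon sets and the maximum size of Sidon sets contained in a sparse random set of integers, \emph{Random Structures Algorithms} 46 (2015), 1--25.

\bibitem{MaV}
S.~Mattheus and J.~Verstra\"ete, The asymptotics of $r(4,t)$, \emph{Ann. of Math.} 199 (2024), 919--941.

\bibitem{MSV}
R.~Morris, J.~Sahasrabudhe, and J.~Verstra\"ete, On the Erd\H{o}s--Rogers function, arXiv:2607.16118, 2026.

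\bibitem{MuV1}
D.~Mubayi and J.~Verstra\"ete, A note on pseudorandom Ramsey graphs, \emph{J. Eur. Math. Soc.} 26 (2024), 153--161.

\bibitem{MuV2}
D.~Mubayi and J.~Verstra\"ete, Erd\H{o}s--Rogers functions for arbitrary pairs of graphs, \emph{Random Structures Algorithms} (2026), e70078; arXiv:2407.03121.

\bibitem{Nen}
R.~Nenadov, Counting sparse induced subgraphs in locally dense graphs, arXiv:2410.18581, 2024.

\bibitem{SSSZ}
A.~Sah, M.~Sawhney, D.~Stoner, and Y.~Zhao, The number of independent sets in an irregular graph, \emph{J. Combin. Theory Ser. B} 138 (2019), 172--195.

\bibitem{Sam}
W.~Samotij, Counting independent sets in graphs, \emph{European J. Combin.} 48 (2015), 5--18.

\end{thebibliography}

\end{document}
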